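\documentclass[numbers=enddot,12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[sc]{mathpazo}
\usepackage[breaklinks=true]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tm}{\tau_{\mathrm{mix}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Cutoff for the one-sided cycle shuffles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textbf{Abstract.} A \emph{one-sided cycle shuffle} picks a position in a deck
of $n$ cards according to a distribution $P$, and moves the card found there to
a uniformly random position weakly below. We determine the total variation
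mixing time of this nonreversible chain up to an absolute constant factor, for
every $P$. We show that cutoff occurs if and only if the product of the spectral
gap and the mixing time diverges, and we give a formula for the cutoff time. We
also find the limit profiles of the random-to-below shuffle and of the
unweighted one-sided cycle shuffle.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper carries the subject of \cite{Gri25} from algebra over to probability.
Our aim is to find out how long a one-sided cycle shuffle takes to mix a deck.

For $1\leq\ell\leq k\leq n$, let $c_{\ell,k}\in S_n$ be the cycle
$\ell\mapsto\ell+1\mapsto\cdots\mapsto k\mapsto\ell$. Grinberg and
Lafreni\`ere \cite{GL24} introduced the \emph{somewhere-to-below shuffles}
$t_\ell:=c_{\ell,\ell}+c_{\ell,\ell+1}+\cdots+c_{\ell,n}\in\mathbb{R}[S_n]$.
They attached to each probability distribution $P$ on $\{1,2,\ldots,n\}$ the
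\emph{one-sided cycle shuffle}
\[
X:=\omega_1t_1+\omega_2t_2+\cdots+\omega_nt_n,
\qquad\text{where }\omega_\ell:=\frac{P(\ell)}{n+1-\ell}.
\]
We always assume $P(1)>0$, since otherwise the top card never moves. Three cases
are singled out in \cite{GL24}: the \emph{top-to-random shuffle} ($P(1)=1$), the
\emph{random-to-below shuffle} ($P$ uniform), and the \emph{unweighted one-sided
cycle shuffle} (all $\omega_\ell$ equal).

The spectrum of $X$ is completely known, both on the group algebra \cite{GL24}
and on each Specht module \cite{Gri25}. However, $X$ is not reversible and often
not even diagonalizable, so the usual spectral upper bounds on the mixing time
do not apply. For the top-to-random shuffle, cutoff at $n\log n$ is due to
Aldous and Diaconis \cite{AD86}, and the limit profile to Diaconis, Fill and
Pitman \cite{DFP92} (see \cite{Feng26} for a recent extension to colored cards).
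For the rest of the family, the best result known to us is the strong stationary
time of \cite[\S 15]{GL24}. For the random-to-below shuffle, its mean is at most
$n(\log n+\log\log n+\log2)+1$. The total variation mixing time, and the
question of cutoff, were left open.

We settle both for all $P$. To state the answer, set
\[
\gamma_p:=(n+1-p)(\omega_1+\omega_2+\cdots+\omega_p)
\qquad\text{for }1\leq p\leq n-1 .
\]
The numbers $1-\gamma_p$ are the eigenvalues of $X$ on the Specht module
$\mathcal{S}^{(n-1,1)}$, and $\gamma:=\min_p\gamma_p$ is the spectral gap of $X$.
Define
\begin{equation}
T_*:=\max\left\{\ \sum_{p=i}^{n-j}\frac1{\gamma_p}\ \middle|\
i,j\geq1\text{ and }2ij\geq n\right\}.\label{eq.Tstar}
\end{equation}
Let $d(\tau)$ be the total variation distance from uniformity after $\tau$
steps, and let $\tm$ be the mixing time.

\begin{theorem}[part of Theorem \ref{thm.cutoff}]\label{thm.intro.cutoff}
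The ratio $\tm/T_*$ lies between two positive absolute constants. A sequence of
one-sided cycle shuffles (with $P$ depending arbitrarily on $n$) has cutoff if
and only if $\gamma\tm\to\infty$. In that case, the cutoff occurs at time $T_*$.
\end{theorem}

The condition $\gamma\tm\to\infty$ is Peres's \emph{product condition}. It does
not imply cutoff in general \cite[Chapter 18]{LP17}. It is known to do so for
some reversible families, such as lazy birth-and-death chains \cite{DLP10} and
lazy chains on trees \cite{BHP17}.

For the two remaining shuffles named above, we can say much more.

\begin{theorem}[Theorems \ref{thm.r2b} and \ref{thm.unw}]
Fix $c\in\mathbb{R}$ and let $n\to\infty$.
\begin{enumerate}
\item[\textbf{(a)}] The random-to-below shuffle satisfies
$d(\lfloor n(\log n+c)\rfloor)\to\Phi(e^{-c})$. Here, $\Phi(\theta)$ is the
total variation distance between the laws of the sequences $(\xi_m)_{m\geq1}$
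and $(\min\{\xi_m,g_m\})_{m\geq1}$, where the $\xi_m$ are independent standard
exponential variables, and $g_1<g_2<\cdots$ is an independent Poisson process of
rate $\theta$ on $(0,\infty)$.
\item[\textbf{(b)}] The unweighted one-sided cycle shuffle satisfies
\[
d\left(\left\lfloor\tfrac n2(\log n+\log\log n+c)\right\rfloor\right)
\to1-\exp(-e^{-c}).
\]
\end{enumerate}
\end{theorem}

Thus the term $n\log\log n$ in the bound of \cite{GL24} is absent in total
variation. For the unweighted shuffle, the strong stationary time is too long by
a factor of $2$. Up to a holding probability of $\frac1{n+1}$, the additive
symmetrization of the unweighted shuffle is the random-to-random shuffle, which
has cutoff at $\frac34n\log n$ \cite{Sub13,BN19}. So forbidding the upward moves
makes that shuffle faster. We shall also see that the fastest one-sided cycle
shuffle needs $(4+o(1))n$ steps (Corollary \ref{cor.4n}).

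Our upper bounds come from the idea underlying \cite{GL24}:
filter the group algebra by left ideals of Young subgroup invariants that are
stable under all $t_\ell$, and study the subquotients, which \cite{Gri25} shows to be induced from
reflection quotient representations. Eigenvalues do not record positivity, so we
use a shorter filtration of this kind, on which positivity can be followed. Its
$p$-th subquotient turns out to be killed once card $p$ has been picked. This
leads to the following inequality.

\begin{theorem}[part of Theorem \ref{thm.dom}]
For every one-sided cycle shuffle, $d(\tau)$ is at most the probability that one
of the cards $1,2,\ldots,n-1$ is never picked during the first $\tau$ steps.
\end{theorem}

This looks like a bound from a strong stationary time, but it is not one: the
deck is in general not uniform when all these cards have been picked
(Example \ref{exa.3}).

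Besides the filtration, we borrow the following. The bookmarks of Subsection
\ref{subsec.book} are those of \cite[\S 15]{GL24}, started at arbitrary
positions. Our general lower bound adapts the argument of \cite{AD86}, which
watches the cards that started at the bottom. Telescoping along a chain of
subgroups is in the spirit of path coupling \cite{BD97}.

\section{Definitions and notations}

\subsection{Basics}

Let $[a,b]:=\{k\in\mathbb{Z}\mid a\leq k\leq b\}$ and $[b]:=[1,b]$. Let
$H_m:=1+\frac12+\cdots+\frac1m$. Throughout, $n\geq3$ and
$\A:=\mathbb{R}[S_n]$. For $J\subseteq[n]$, the group $S_J$ consists of the
permutations in $S_n$ that fix everything outside $J$.

A permutation $w$ is viewed as the deck that has card $w(p)$ in position $p$,
counted from the top. Permutations are composed from right to left. Thus
$wc_{\ell,k}$ arises from $w$ by moving the card in position $\ell$ down to
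position $k$.

For $x=\sum_wx_ww\in\A$, we call $\sum_wx_w$ the \emph{mass} of $x$, and we set
$\|x\|:=\frac12\sum_w|x_w|$. We write $x\leq y$ if $x_w\leq y_w$ for all $w$.
Probability distributions on $S_n$ are the elements $x\geq0$ of mass $1$.
Multiplying by one of them (on either side) preserves $\leq$ and does not
increase $\|\cdot\|$. If $x,y\geq0$ both have mass $\mu$, then $\|x-y\|\leq\mu$.

For $p\in[0,n-1]$, let $U_p\in\A$ be the uniform distribution on $S_{[p+1,n]}$.
Thus $U_0$ is the uniform distribution on $S_n$, and $U_{n-1}=1$. We have
$U_pU_q=U_qU_p=U_p$ whenever $p\leq q$.

\subsection{The Markov chain}

Let $(\ell_s,k_s)_{s\geq1}$ be independent random \emph{moves}, each of which
equals $(\ell,k)$ with probability $\omega_\ell$ for all $\ell\leq k$ in $[n]$.
The deck after $\tau$ steps is
$\sigma_\tau:=c_{\ell_1,k_1}\cdots c_{\ell_\tau,k_\tau}$, so that
$\E[\sigma_\tau]=X^\tau$. Step $s$ \emph{picks} the card $\sigma_{s-1}(\ell_s)$,
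even if $k_s=\ell_s$. A card is \emph{unpicked} at time $\tau$ if none of the
first $\tau$ steps picks it. Let $N_\tau$ be the number of cards in $[n-1]$ that
are unpicked at time $\tau$.

We set $d(\tau):=\|X^\tau-U_0\|$ and
$\tm(\eps):=\min\{\tau\mid d(\tau)\leq\eps\}$ and $\tm:=\tm(1/4)$. By symmetry,
the starting deck does not matter. A sequence of shuffles has \emph{cutoff} if
$\tm(\eps)/\tm(1-\eps)\to1$ for each $\eps\in(0,1)$.

Let $\Omega_p:=\omega_1+\cdots+\omega_p$ for $p\in[0,n]$, so that
$\gamma_p=(n+1-p)\Omega_p$. Note that
\begin{equation}
\gamma_p=\Pr(\ell_1\leq p\leq k_1)\in(0,1]\qquad\text{for }p\in[n-1].
\label{eq.gamma}
\end{equation}
Let $G_1,\ldots,G_{n-1}$ be independent geometric variables with values in
$\{1,2,\ldots\}$, where $G_p$ has success probability $\gamma_p$. For
$i,j\geq1$, set
\[
G(i,j):=\sum_{p=i}^{n-j}G_p\qquad\text{and}\qquad
T(i,j):=\E[G(i,j)]=\sum_{p=i}^{n-j}\frac1{\gamma_p}.
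\]
Empty sums are $0$. So $T_*$ is the largest $T(i,j)$ with $2ij\geq n$. We also
set $u_p:=\sum_{q=1}^p\frac1{n+1-q}=H_n-H_{n-p}$ for $p\in[0,n]$.

\subsection{The spectrum}

Let $I\subseteq[n-1]$ be \emph{lacunar}, that is, free of consecutive integers.
Let $m_{I,\ell}$ be the distance from $\ell$ to the smallest element of
$I\cup\{n+1\}$ that is $\geq\ell$. By \cite[\S 12]{GL24}, the eigenvalues of
right multiplication by $X$ on $\A$ are the numbers
$\omega_I:=\sum_\ell\omega_\ell m_{I,\ell}\geq0$. We have $\omega_\varnothing=1$
and $\omega_{\{p\}}=1-\gamma_p$, and $\omega_I\leq\omega_{\{p\}}$ for $p\in I$.
Hence $\gamma=\min_p\gamma_p$ is indeed the spectral gap. By
\cite[Theorem 1.1]{Gri25} and the Pieri rule, the $n-1$ numbers $\omega_{\{p\}}$
are exactly the eigenvalues of $X$ on $\mathcal{S}^{(n-1,1)}$.

Choose a nonzero $v\in\A$ with $vX=(1-\gamma)v$. Then $vU_0=0$, since
$XU_0=U_0$. Thus $(1-\gamma)^\tau\|v\|=\|v(X^\tau-U_0)\|\leq2\|v\|\,d(\tau)$,
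which gives the standard bound
\begin{equation}
d(\tau)\geq\tfrac12(1-\gamma)^\tau.\label{eq.eig}
\end{equation}

\section{The first main theorem: unpicked cards}

\subsection{The theorem}

\begin{theorem}\label{thm.dom}
Let $\tau\geq0$ be an integer. Then:
\begin{enumerate}
\item[\textbf{(a)}] We have $\E[\sigma_\tau\one_{N_\tau=0}]\leq U_0$.
Consequently, $d(\tau)\leq\Pr(N_\tau>0)$.
\item[\textbf{(b)}] For each $a\in[0,n-1]$, we have
\[
\|X^\tau-U_aX^\tau\|\leq\sum_{p=a+1}^{n-1}
\Pr(\text{card }p\text{ is unpicked at time }\tau).
\]
\end{enumerate}
\end{theorem}

\begin{example}\label{exa.3}
Take the random-to-below shuffle with $n=3$. In one-line notation,
\[
\E[\sigma_2\one_{N_2=0}]=\frac5{162}\sum_{w\in S_3}w
+\frac3{162}\left([123]+[132]\right).
\]
This is $\leq U_0$, but is not a multiple of $U_0$.
\end{example}

\subsection{Lemmas on the filtration}

Consider the chain of left ideals
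\begin{equation}
\A U_0\subseteq\A U_1\subseteq\cdots\subseteq\A U_{n-1}=\A.\label{eq.filt}
\end{equation}
In the notation of \cite{Gri25}, the ideal $\A U_p$ is the invariant space
$F([p])$. It is induced from the natural representation of $S_{[p,n]}$, and
$\A U_{p-1}$ is induced from the constant vectors in that representation. So the
subquotient $\A U_p/\A U_{p-1}\cong\A(U_p-U_{p-1})$ is induced from the
reflection quotient representation of $S_{[p,n]}$; compare
\cite[Theorem 1.2]{Gri25}. The next lemma shows that \eqref{eq.filt} is stable
under right multiplication by each $t_\ell$.

\begin{lemma}\label{lem.U}
Let $p\in[0,n-1]$.
\begin{enumerate}
\item[\textbf{(a)}] If $p<\ell\leq k$, then $U_pc_{\ell,k}=U_p$.
\item[\textbf{(b)}] If $\ell\leq k<p$, then $c_{\ell,k}$ commutes with all of
$S_{[p,n]}$, and thus with $U_p$.
\item[\textbf{(c)}] If $\ell\in[p]$, then
$\sum_{k=p}^nU_pc_{\ell,k}=(n+1-p)\,c_{\ell,p}U_{p-1}$.
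\end{enumerate}
\end{lemma}

\begin{proof}
Parts \textbf{(a)} and \textbf{(b)} are clear. In \textbf{(c)}, we have
$c_{\ell,k}=c_{\ell,p}c_{p,k}$, and $c_{\ell,p}$ commutes with $U_p$. The cycles
$c_{p,k}$ for $k\in[p,n]$ represent the cosets $S_{[p+1,n]}w$ in $S_{[p,n]}$,
because $c_{p,k}^{-1}(p)=k$. Hence $\sum_{k=p}^nU_pc_{p,k}=(n+1-p)U_{p-1}$.
\end{proof}

For $D\subseteq[n]$, we define
\[
Y_D^{(\tau)}:=\E\left[\sigma_\tau\,
\one_{\text{every card in }D\text{ is picked during the first }\tau
\text{ steps}}\right]\in\A.
\]
The following lemma says that this element annihilates $\A(U_p-U_{p-1})$ from
the right when $p=\max D$.

\begin{lemma}\label{lem.key}
Let $D\subseteq[n-1]$ be nonempty, and let $p=\max D$. Then
$U_pY_D^{(\tau)}=U_{p-1}Y_D^{(\tau)}$ for all $\tau\geq0$.
\end{lemma}

\begin{proof}
Call $x\in\A$ \emph{$p$-symmetric} if $\pi x=x$ for all $\pi\in S_{[p,n]}$.
Since $U_{p-1}U_p=U_{p-1}$, the claim is equivalent to $U_pY_D^{(\tau)}$ being
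$p$-symmetric. We prove it for all $D$ at once, by induction on $\tau$. For
$\tau=0$, we have $Y_D^{(0)}=0$. For $\tau>0$, conditioning on the first move
yields
\[
U_pY_D^{(\tau)}=\sum_{\ell\leq k}\omega_\ell\,U_pc_{\ell,k}Y_{D'}^{(\tau-1)},
\qquad\text{where }D':=c_{\ell,k}^{-1}(D\setminus\{\ell\}).
\]
We split this sum into $p$-symmetric pieces.

If $\ell>p$, then $D'=D$. The addend is $\omega_\ell U_pY_D^{(\tau-1)}$, which
is $p$-symmetric by induction.

If $k<p$, then $\max D'=p$. The addend is
$\omega_\ell c_{\ell,k}U_pY_{D'}^{(\tau-1)}$, which is $p$-symmetric by
induction and Lemma \ref{lem.U} \textbf{(b)}.

It remains to fix $\ell\leq p$ and to sum over $k\in[p,n]$. As $D\subseteq[p]$,
the set $D'$ is the same for all these $k$. By Lemma \ref{lem.U} \textbf{(c)},
the sum is a scalar multiple of
\[
c_{\ell,p}\,y,\qquad\text{where }y:=U_{p-1}Y_{D'}^{(\tau-1)}.
\]
If $\ell=p$, then $c_{\ell,p}=1$, and $y$ is $p$-symmetric because of its factor
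$U_{p-1}$. If $\ell<p$, then $\max D'=p-1$, so $y$ is $(p-1)$-symmetric by
induction. In this case,
\[
c_{\ell,p}^{-1}\,S_{[p,n]}\,c_{\ell,p}=S_{\{p-1\}\cup[p+1,n]}\subseteq
S_{[p-1,n]},
\]
and therefore $c_{\ell,p}y$ is $p$-symmetric.
\end{proof}

\subsection{Proof of Theorem \ref{thm.dom}}

\begin{proof}[Proof of Theorem \ref{thm.dom}.]
We omit the superscript $(\tau)$.

\textbf{(a)} For each $p\in[n-1]$, Lemma \ref{lem.key} gives
$U_pY_{[p]}=U_{p-1}Y_{[p]}\leq U_{p-1}Y_{[p-1]}$. Chaining these inequalities,
we find
\[
\E[\sigma_\tau\one_{N_\tau=0}]=U_{n-1}Y_{[n-1]}\leq U_0Y_\varnothing
=U_0X^\tau=U_0.
\]
Thus $X^\tau-Y_{[n-1]}$ and $U_0-Y_{[n-1]}$ are both nonnegative of mass
$\Pr(N_\tau>0)$. The bound on $d(\tau)$ follows.

\textbf{(b)} Lemma \ref{lem.key} yields
$(U_p-U_{p-1})X^\tau=(U_p-U_{p-1})(X^\tau-Y_{\{p\}})$. The element
$X^\tau-Y_{\{p\}}$ is nonnegative, and its mass is the probability that card $p$
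is unpicked. So this probability bounds $\|(U_p-U_{p-1})X^\tau\|$. Now sum over
$p\in[a+1,n-1]$.
\end{proof}

\subsection{Bookmarks}\label{subsec.book}

For each $a\in[0,n-1]$, define the \emph{bookmark} $(b^a_s)_{s\geq0}$ by
$b^a_0:=a$ and
\[
b^a_s:=\begin{cases}b^a_{s-1}-1,&\text{if }\ell_s\leq b^a_{s-1}\leq k_s;\\
b^a_{s-1},&\text{otherwise.}\end{cases}
\]
By \eqref{eq.gamma}, this is a Markov chain that steps from $p$ to $p-1$ with
probability $\gamma_p$ and is absorbed at $0$. Hence
\begin{equation}
\Pr(b^{n-j}_\tau\geq i)=\Pr(G(i,j)>\tau)
\qquad\text{for }i\geq1\text{ and }j\in[n].\label{eq.bG}
\end{equation}

\begin{lemma}\label{lem.book}
Let $a\in[n-1]$ and $\tau\geq0$.
\begin{enumerate}
\item[\textbf{(a)}] We have $b^{a-1}_\tau\leq b^a_\tau$.
\item[\textbf{(b)}] The top $b^a_\tau$ cards of $\sigma_\tau$ all belong to
$[a]$.
\item[\textbf{(c)}] If card $a$ is unpicked at time $\tau$, then its position is
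$b^a_\tau$.
\item[\textbf{(d)}] We have $U_a\,\E[\sigma_\tau\one_{b^a_\tau=p}]\in\A U_p$ for
each $p\in[0,a]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each part follows by induction on $\tau$. For \textbf{(a)}, note that bookmarks
move by at most $1$ and stay together once they meet. For \textbf{(b)}, a move
with $\ell\leq b\leq k$ fills the top $b-1$ positions with cards from the top
$b$ positions, while any other move preserves the set of the top $b$ cards. For
\textbf{(c)}, a card in position $b\neq\ell$ rises by one if $\ell<b\leq k$, and
otherwise stays. For \textbf{(d)}, Lemma \ref{lem.U} shows that right
multiplication by $\sum_{\ell\leq p\leq k}\omega_\ell c_{\ell,k}$ sends $\A U_p$
into $\A U_{p-1}$, while all other cycles $c_{\ell,k}$ preserve $\A U_p$.
\end{proof}

\begin{remark}\label{rmk.sep}
Taking $a=n-1$ and $p=0$ in \textbf{(d)} gives
$X^\tau\geq\Pr(b^{n-1}_\tau=0)\,U_0$. Hence
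\begin{equation}
d(\tau)\leq\Pr(G(1,1)>\tau).\label{eq.sst}
\end{equation}
This is the strong stationary time bound of \cite{GL24}. The right side is
exactly the separation distance $\max_w(1-n!\Pr(\sigma_\tau=w))$, since by
\textbf{(b)} card $n$ can be on top only when $b^{n-1}_\tau=0$.
\end{remark}

\begin{lemma}\label{lem.q}
Let $1\leq p\leq a\leq n-1$. Let $q(a,p)$ be the probability that card $a$ is
unpicked and in position $p$ at time $\tau$. Then:
\begin{enumerate}
\item[\textbf{(a)}] We have
$q(a,p)=\dfrac{\Omega_p}{\Omega_a}\Pr(b^a_\tau=p)$.
\item[\textbf{(b)}] We have
$\displaystyle\sum_{a=p}^{n-1}q(a,p)\leq
\frac2{n+1-p}\sum_{j=1}^{n-p}\Pr(G(p,j)>\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(a)} An unpicked card in position $r$ stays there unpicked with
probability $1-\gamma_r$. It rises to position $r-1$ with probability
$(n+1-r)\Omega_{r-1}=\gamma_r\Omega_{r-1}/\Omega_r$. So each path from $a$ to
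$p$ has $\Omega_p/\Omega_a$ times the probability that it has for the bookmark.

\textbf{(b)} Set $F_a:=\Pr(G_p+\cdots+G_a>\tau)$, so that $F_{p-1}=0$. We
compute $\Pr(G_p+\cdots+G_a=\tau+1)$ in two ways, regarding either $G_p$ or
$G_a$ as the last waiting time. This gives
\[
\gamma_p\Pr(b^a_\tau=p)=\gamma_a(F_a-F_{a-1}).
\]
By \textbf{(a)}, we obtain $q(a,p)=\frac{n+1-a}{n+1-p}(F_a-F_{a-1})$. Finally,
summation by parts yields
$\sum_{a=p}^{n-1}(n+1-a)(F_a-F_{a-1})=F_{n-1}+\sum_{a=p}^{n-1}F_a
\leq2\sum_{a=p}^{n-1}F_a$.
\end{proof}

\begin{lemma}\label{lem.low}
If $i,j\geq1$ and $i+j\leq n$, then
$d(\tau)\geq\Pr(G(i,j)>\tau)-e^{-ij/n}$.
\end{lemma}

\begin{proof}
Consider the event that the top $i$ cards all belong to $[n-j]$. By Lemma
\ref{lem.book} \textbf{(b)} and \eqref{eq.bG}, its probability for $\sigma_\tau$
is at least $\Pr(G(i,j)>\tau)$. Its probability for a uniform deck is
$\prod_{r=0}^{j-1}\frac{n-i-r}{n-r}\leq(1-i/n)^j\leq e^{-ij/n}$.
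\end{proof}

\section{The second main theorem: cutoff}

\subsection{The theorem}

Set $K:=\gamma T_*$.

\begin{theorem}\label{thm.cutoff}\
\begin{enumerate}
\item[\textbf{(a)}] For any $\eps,\delta\in(0,1)$, there is a number
$K_0(\eps,\delta)$, independent of $n$ and $P$, such that $K\geq K_0$ implies
\[
d(\tau)\geq1-\eps\ \text{ for }\tau\leq(1-\delta)T_*,\qquad
d(\tau)\leq\eps\ \text{ for }\tau\geq(1+\delta)T_*.
\]
\item[\textbf{(b)}] There is an absolute constant $c_0>0$ such that
$c_0T_*\leq\tm\leq9T_*$.
\item[\textbf{(c)}] For a sequence of one-sided cycle shuffles with
$n\to\infty$, the following are equivalent: the sequence has cutoff;
$\gamma\tm\to\infty$; $K\to\infty$. If they hold, then $\tm(\eps)/T_*\to1$ for
each $\eps\in(0,1)$.
\end{enumerate}
\end{theorem}

\subsection{Lemmas on $T(i,j)$}

The only feature of $P$ that we shall use is that $\Omega_p$ weakly increases
with $p$. Set $h:=\lfloor n/2\rfloor$.

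\begin{lemma}\label{lem.T}\
\begin{enumerate}
\item[\textbf{(a)}] We have $T(h+1,1)\leq T_*\leq T(1,1)\leq2T_*$.
\item[\textbf{(b)}] We have $\gamma_pT_*\geq\frac14\min\{p,n-p\}$ for each
$p\in[n-1]$.
\item[\textbf{(c)}] Let $6\leq i\leq\lceil n/2\rceil$ and
$j_0:=\lceil n/(2i)\rceil$. For each $j\geq1$, the number
\[
T(i,j_0)\left(1+\frac{\log(j_0/j)}{\log(i/5)}\right)
\]
is $\geq T(i,j)$ if $j\leq j_0$, and is $\leq T(i,j)$ if $j\geq j_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(a)} We have $T(1,1)=T(1,n-h)+T(h+1,1)$, and both addends occur in the
maximum \eqref{eq.Tstar}.

\textbf{(b)} Let $m=\min\{p,n-p\}$. Each of the $m$ indices $q\in[p-m+1,p]$
satisfies $\gamma_q\leq(n-p+m)\Omega_p\leq2\gamma_p$. Hence
$2T_*\geq T(1,1)\geq m/(2\gamma_p)$.

\textbf{(c)} Set $W_j:=H_{n+1-i}-H_j$. From $n+2-i\geq n/2$ and
$j_0+1\leq5n/(2i)$, we obtain $j_0\leq n-i$ and
\[
W_{j_0}\geq\log\frac{n+2-i}{j_0+1}\geq\log(i/5)>0.
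\]
For $j\leq n-i$, the quotient $T(i,j)/W_j$ is the average of the numbers
$1/\Omega_p$ over $p\in[i,n-j]$, with weights $1/(n+1-p)$. Raising $j$ removes
the smallest of these numbers, so the quotient weakly increases with $j$. Thus
$T(i,j_0)W_j/W_{j_0}$ is $\geq T(i,j)$ for $j\leq j_0$, and is $\leq T(i,j)$ for
$j\geq j_0$. (For $j>n-i$, the latter holds because $W_j\leq0$.) It remains to
use $W_j=W_{j_0}+H_{j_0}-H_j$ and $|H_{j_0}-H_j|\leq|\log(j_0/j)|$.
\end{proof}

Fix $\delta\in(0,1)$. Call a pair $(i,j)$ of positive integers \emph{good} if
$T(i,j)\leq(1+\delta)T_*$, and \emph{bad} otherwise.

\begin{lemma}\label{lem.good}
If $(i,j)$ is good and $\tau\geq(1+4\delta)T_*$, then
\[
\Pr(G(i,j)>\tau)\leq\exp\left(-\frac{\delta^2}2
\max\left\{K,\frac{\min\{i,j\}}4\right\}\right).
\]
\end{lemma}

\begin{proof}
We may assume that $i+j\leq n$. Let $g:=\min_{p\in[i,n-j]}\gamma_p$ and
$x:=\delta g/2$. Each $p\in[i,n-j]$ satisfies $x/\gamma_p\leq\delta/2$, and thus
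\[
\E[e^{xG_p}]=\frac{\gamma_p}{e^{-x}-1+\gamma_p}\leq\frac1{1-x/\gamma_p}
\leq\exp\left((1+\delta)x/\gamma_p\right).
\]
By Markov's inequality, our probability is at most
$\exp(-x(\tau-(1+\delta)^2T_*))\leq\exp(-\delta^2gT_*/2)$. Finally,
$gT_*\geq K$, and Lemma \ref{lem.T} \textbf{(b)} gives
$gT_*\geq\min\{i,j\}/4$.
\end{proof}

\begin{lemma}\label{lem.bad}
If $(i,j)$ is bad and $i\leq h$, then
$j<n\min\left\{\dfrac1{2\delta K},\dfrac{10}{i^{1+\delta}}\right\}$.
\end{lemma}

\begin{proof}
As $T(i,j)>T_*$, we have $2ij<n$. Let $i_0:=\lceil n/(2j)\rceil$, so that
$0<i_0-i<n/(2j)$. Then
\[
(1+\delta)T_*<T(i,j)\leq T(i_0,j)+\frac{i_0-i}\gamma
\leq T_*+\frac n{2j}\cdot\frac{T_*}K.
\]
This proves the first bound. For $i\leq5$, the second bound follows from
$j<n/(2i)$. For $i\geq6$, we apply Lemma \ref{lem.T} \textbf{(c)}. Since
$j<j_0$ and $T(i,j_0)\leq T_*$, it yields $\log(j_0/j)>\delta\log(i/5)$. As
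$j_0\leq2n/i$, we get $j<j_0(5/i)^\delta\leq10n/i^{1+\delta}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.cutoff}}

\begin{proof}[Proof of Theorem \ref{thm.cutoff}.]
\textbf{(a)} Since $\delta$ is arbitrary, we may replace it by a constant
multiple of itself in either inequality.

\emph{Upper bound.} Let $\tau\geq(1+4\delta)T_*$. If a card of $[n-1]$ is
unpicked and lies in a position $>h$, then $b^{n-1}_\tau\geq h+1$ by Lemma
\ref{lem.book} \textbf{(a)} and \textbf{(c)}. The positions $i\leq h$ are covered
by Lemma \ref{lem.q} \textbf{(b)}. So Theorem \ref{thm.dom} \textbf{(a)} gives
\[
d(\tau)\leq\Pr(G(h+1,1)>\tau)
+\frac4n\sum_{i=1}^h\ \sum_{j=1}^{n-i}\Pr(G(i,j)>\tau).
\]
The pair $(h+1,1)$ is good. For each $m$, at most $2n$ pairs in the double sum
satisfy $\min\{i,j\}=m$. We bound the good pairs by Lemma \ref{lem.good}, and
count the bad ones by Lemma \ref{lem.bad}. The result is
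\[
d(\tau)\leq e^{-\delta^2K/2}
+8\sum_{m\geq1}e^{-\frac{\delta^2}2\max\{K,\,m/4\}}
+4\sum_{i\geq1}\min\left\{\frac1{2\delta K},\frac{10}{i^{1+\delta}}\right\}.
\]
The right side depends only on $\delta$ and $K$. By dominated convergence, it
tends to $0$ as $K\to\infty$.

\emph{Lower bound.} Take a pair $(i,j)$ that attains the maximum
\eqref{eq.Tstar}. Replace $i$ by $\lceil n/(2j)\rceil$, and then $j$ by
$\lceil n/(2i)\rceil$. This keeps $2ij\geq n$ and does not decrease $T(i,j)$. So
we may assume that $i\leq\lceil n/2\rceil$ and $j=\lceil n/(2i)\rceil$.

Fix a positive integer $R$, and assume $K\geq36$. If $i\leq\sqrt K$, then
\[
T(Ri,j)\geq T_*-\frac{Ri}\gamma\geq\left(1-\frac R{\sqrt K}\right)T_*.
\]
If $i>\sqrt K$, then Lemma \ref{lem.T} \textbf{(c)} gives
\[
T(i,Rj)\geq T(i,j)\left(1-\frac{\log R}{\log(i/5)}\right)
\geq\left(1-\frac{\log R}{\log(\sqrt K/5)}\right)T_*.
\]
Hence, once $K$ is large enough in terms of $R$ and $\delta$, there is a pair
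$(i',j')$ with $2i'j'\geq Rn$ and $(1-\delta)T_*\leq T(i',j')\leq T_*$. In
particular, $i'+j'\leq n$. The variance of $G(i',j')$ is at most
$T(i',j')/\gamma\leq T_*^2/K$. Thus Lemma \ref{lem.low} and Chebyshev's
inequality yield
\[
d(\tau)\geq1-\frac1{\delta^2K}-e^{-R/2}
\qquad\text{for }\tau\leq(1-2\delta)T_*.
\]
Now choose first $R$ and then $K_0$ large enough.

\textbf{(b)} From $\gamma_p\leq1$ and Lemma \ref{lem.T} \textbf{(a)}, we get
$T_*\geq(n-1)/2\geq1$. By \eqref{eq.sst} and Markov's inequality,
$d(\tau)\leq2T_*/\tau$. Hence $\tm\leq\lceil8T_*\rceil\leq9T_*$. If
$K\geq K_0(\frac12,\frac12)$, then $\tm\geq T_*/2$ by \textbf{(a)}. Otherwise, we
use \eqref{eq.eig}, which gives
$1-\gamma\tm\leq(1-\gamma)^{\tm}\leq\frac12$. Thus
$\tm\geq1/(2\gamma)\geq T_*/(2K_0(\frac12,\frac12))$.

\textbf{(c)} The last two conditions are equivalent by \textbf{(b)}. If
$K\to\infty$, then \textbf{(a)} gives $\tm(\eps)/T_*\to1$, and thus cutoff.
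Conversely, assume that $K\leq C$ along a subsequence. Along it, we have
$\gamma\leq2C/(n-1)$, so that eventually $\gamma\leq\frac12$. Then
\eqref{eq.eig} and \textbf{(b)} yield
$d(2\tm)\geq\frac12(1-\gamma)^{18T_*}\geq\frac12e^{-36C}$. But cutoff would force
$d(2\tm)\to0$.
\end{proof}

\subsection{Examples}

\begin{example}
Let $P(\ell)$ be proportional to $\ell^\alpha$, for a fixed $\alpha>-1$. Then
$\gamma_p$ is of order $(p/n)^{1+\alpha}$ for $p\leq h$. For $p>h$ and
$k:=n+1-p$, it is at least of order $k/n$, and more precisely
$\gamma_p=(1+\alpha+o(1))\frac kn\left(\log\frac nk+O(1)\right)$.

If $\alpha>0$, then $T(1,1)$ and $1/\gamma$ are both of order $n^{1+\alpha}$, so
there is no cutoff. If $\alpha<0$, then $1/\gamma=O(n)$, and both $T(h+1,1)$ and
$T(1,1)$ are asymptotic to $\frac1{1+\alpha}\,n\log\log n$. So there is cutoff
at this time. The case $\alpha=0$ is the random-to-below shuffle.
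\end{example}

\begin{corollary}\label{cor.4n}
Every sequence of one-sided cycle shuffles satisfies
$\tm(\eps)\geq(4-o(1))n$ for each $\eps\in(0,1)$. The sequence in which
$\Omega_p$ is proportional to $(n+1-p)^{-1/2}$ for $p\in[n]$ has cutoff at $4n$.
\end{corollary}

\begin{proof}
Note that $\sum_{p=1}^n\Omega_p=\sum_\ell P(\ell)=1$. Let
$i=j=\lceil n^{2/3}\rceil$ and $\gamma_p':=\max\{\gamma_p,n^{-1/2}\}$. Then
$G(i,j)$ stochastically dominates the analogous sum $G'$ formed with the
parameters $\gamma'_p$. With all sums taken over $p\in[i,n-j]$, we have
$\sum\gamma_p'/(n+1-p)\leq1+n^{-1/2}H_n$. So the Cauchy--Schwarz inequality
yields
\[
\E[G']=\sum\frac1{\gamma'_p}\geq
\frac{\left(\sum(n+1-p)^{-1/2}\right)^2}{1+n^{-1/2}H_n}=(4-o(1))n.
\]
The variance of $G'$ is at most $\sqrt n\,\E[G']$, and $ij/n\to\infty$. The first
claim thus follows from Lemma \ref{lem.low} and Chebyshev's inequality.

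For the second, let $Z:=\sum_{k=1}^nk^{-1/2}\leq2\sqrt n$ and
$\Omega_p:=Z^{-1}(n+1-p)^{-1/2}$. These numbers increase and sum to $1$, so they
come from a distribution $P$. We have $T(1,1)=Z(Z-1)\leq4n$ and
$1/\gamma\leq Z$. Thus $G(1,1)$ has variance $O(n^{3/2})$, and \eqref{eq.sst}
gives the matching upper bound.
\end{proof}

\section{Two limit profiles}

In this section, we fix $c\in\mathbb{R}$ and set $\theta:=e^{-c}$. The symbols
$\xi_1,\xi_2,\ldots$ denote independent standard exponential variables.

\subsection{The random-to-below shuffle}

Here $P(\ell)=1/n$, so that $\Omega_p=u_p/n$. Each step picks a uniformly random
card, independently of the past. Let $g_1<g_2<\cdots$ be a Poisson process of
rate $\theta$ on $(0,\infty)$, independent of the $\xi_m$. Let $\Phi(\theta)$ be
the total variation distance between the laws of $(\min\{\xi_m,g_m\})_{m\geq1}$
and $(\xi_m)_{m\geq1}$.

\begin{theorem}\label{thm.r2b}
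For the random-to-below shuffle, if $\tau/n-\log n\to c$, then
$d(\tau)\to\Phi(\theta)$. Moreover,
\[
\frac\theta{1+\theta}\,(1+\theta)^{-1/\theta}\leq\Phi(\theta)\leq\theta.
\]
In particular, there is cutoff at $n\log n$, with a window of order exactly $n$.
\end{theorem}

The proof will show that only the top few cards matter. In the limit, the value
$u_a$ of the $m$-th card $a$ from the top behaves like $\min\{\xi_m,g_m\}$.

We need two lemmas. In both, we fix $M\geq1$ and $\eta>0$, set
$\tau_1:=\lfloor\eta n\rfloor$, and mark $M$ cards. The first lemma is a routine
scaling limit, and is proved in the Appendix.

\begin{lemma}\label{lem.short}
Let $a_1,\ldots,a_M$ be distinct cards with $u_{a_m}\to x_m\in(0,\infty)$. Let
$p_m$ be the position of card $a_m$ at time $\tau_1$. Then $(u_{p_m})_{m\in[M]}$
converges in law to $(e^{-\eta}x_m+\chi_m\xi_m)_{m\in[M]}$. Here the $\chi_m$ are
Bernoulli variables of mean $1-e^{-\eta}$, independent of each other and of the
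$\xi_m$.
\end{lemma}

\begin{lemma}\label{lem.long}
Let $\tau/n-\log n\to c$ and $\lambda:=\theta e^\eta$. Assume that the marked
cards start in positions $p_1<\cdots<p_M$, where $u_{p_M}\to y\in(0,\infty)$.
Let $\pi_n$ be the probability that, $\tau-\tau_1$ steps later, they are in the
positions $1,2,\ldots,M$ respectively. Then
\[
\liminf_{n\to\infty}\,n^M\pi_n\geq\lambda^M\exp\left(-\lambda(e^y-1)\right).
\]
\end{lemma}

\begin{proof}
With probability $(1-M/n)^{\tau-\tau_1}\sim(\lambda/n)^M$, no marked card is
picked. Condition on this event. Then each step picks a uniformly random
unmarked card, and the marked cards keep their order.

Let $z$ be the number of unmarked cards above the lowest marked card. This
number never increases, and we succeed if it reaches $0$. It starts at
$z_0=p_M-M\sim(1-e^{-y})n$. In each step, it drops by one with conditional
probability at least $\beta_z:=z(n+1-M-z)/n^2$. So the time to reach $0$ is
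stochastically at most a sum $\Sigma$ of independent geometric variables with
parameters $\beta_1,\ldots,\beta_{z_0}$.

Fix an integer $Z$. The sum of the first $Z$ addends of $\Sigma/n$ converges in
law to $\sum_{z\leq Z}\xi_z/z$, which is distributed as
$\max\{\xi_1,\ldots,\xi_Z\}$. We have
\[
\frac1{n\beta_z}=\frac n{n+1-M}\left(\frac1z+\frac1{n+1-M-z}\right).
\]
Thus the other addends of $\Sigma/n$ have total variance $O(1/Z)$ and total mean
$\log n+\log(e^y-1)-\log Z+O(1/Z)+o(1)$. Letting $Z\to\infty$, we see that
$\Sigma/n-\log n-\log(e^y-1)$ converges to the Gumbel law, whose distribution
function is $\exp(-e^{-x})$. Since $(\tau-\tau_1)/n-\log n\to c-\eta$, we
conclude that $\Pr(\Sigma\leq\tau-\tau_1)\to\exp(-\lambda(e^y-1))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.r2b}.]
Let $\Phi_M$ be defined like $\Phi(\theta)$, but using only the first $M$ terms
of both sequences. Then $\Phi_M$ increases to $\Phi(\theta)$. The number $\Phi_1$
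is the distance between the exponential laws of rates $1$ and $1+\theta$, which
is the claimed lower bound. The upper bound follows from
$\sum_m\Pr(\xi_m>g_m)=\E[\sum_me^{-g_m}]=\theta$.

Fix $M\geq2$. Let $d_M(\tau):=\|X^\tau U_M-U_0\|$. This is the distance between
the laws of the top $M$ cards in $\sigma_\tau$ and in a uniform deck. We shall
prove that
\begin{equation}
\limsup_{n\to\infty}\|X^\tau-X^\tau U_M\|\leq\frac{\theta(2+\log M)}M
\qquad\text{and}\qquad d_M(\tau)\to\Phi_M.\label{eq.two}
\end{equation}
Since $d_M(\tau)\leq d(\tau)\leq d_M(\tau)+\|X^\tau-X^\tau U_M\|$, the theorem
then follows by letting $M\to\infty$. \medskip

\emph{The first claim in \eqref{eq.two}.} Let $a:=\lfloor n-n/M\rfloor$. Theorem
\ref{thm.dom} \textbf{(b)} gives
$\|X^\tau-U_aX^\tau\|\leq\frac nMe^{-\tau/n}$. By Lemma \ref{lem.book}
\textbf{(d)}, the element $U_aX^\tau$ is the sum of an element of $\A U_M$ and a
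nonnegative element of mass $\Pr(b^a_\tau>M)$. Hence
\[
\|X^\tau-X^\tau U_M\|\leq\frac{2n}Me^{-\tau/n}+\Pr(b^a_\tau>M).
\]
From $\gamma_p(u_p-u_{p-1})=u_p/n$, we obtain
$\E[u_{b^a_\tau}]=(1-1/n)^\tau u_a\leq e^{-\tau/n}\log M$. As $u_p\geq p/n$,
Markov's inequality yields $\Pr(b^a_\tau>M)\leq\frac nMe^{-\tau/n}\log M$. The
claim follows, since $ne^{-\tau/n}\to\theta$. \medskip

\emph{The second claim in \eqref{eq.two}.} Let $\nu$ be the law of
$(\xi_1,\ldots,\xi_M)$. For $x>0$, let $\kappa_x$ be the unit point mass at $x$
plus the Lebesgue measure on $(x,\infty)$. For nonnegative functions $\rho$ and
$f$, we have
\[
\int_0^\infty\rho(g)\,\E[f(\min\{\xi_1,g\})]\,dg
=\int_0^\infty e^{-x}f(x)\left(\int\rho\,d\kappa_x\right)dx.
\]
Apply this in each coordinate to the joint density of $g_1,\ldots,g_M$. We find
that $(\min\{\xi_m,g_m\})_{m\in[M]}$ has the density
\[
L(x):=\int\theta^Me^{-\theta g_M}\one_{g_1<\cdots<g_M}
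\prod_{m=1}^M\kappa_{x_m}(dg_m)
\]
with respect to $\nu$.

For $x\in(0,\infty)^M$, set $a_m:=\lceil n(1-e^{-x_m})\rceil$ and
\[
f_n(x):=n^M\Pr\left(\sigma_\tau(m)=a_m\text{ for all }m\in[M]\right).
\]
The map $x\mapsto(a_1,\ldots,a_M)$ sends $\nu$ to the uniform distribution on
$[n]^M$. So $f_n$ is a probability density with respect to $\nu$. The analogous
density for a uniform deck tends to $1$ in $L^1(\nu)$. It thus suffices to show
that $f_n\to L$ in $L^1(\nu)$. Both functions have integral $1$. So, by dominated
convergence applied to $\max\{L-f_n,0\}$, it is enough to prove that
\begin{equation}
\liminf_{n\to\infty}f_n(x)\geq L(x)
\qquad\text{whenever }x_1,\ldots,x_M\text{ are distinct.}\label{eq.liminf}
\end{equation}

Fix such an $x$ and an $\eta>0$. Note that $u_{a_m}\to x_m$. Apply the Markov
property at time $\tau_1$. By Skorokhod's representation theorem, we may assume
that the convergence in Lemma \ref{lem.short} is almost sure. Write
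$V_m:=e^{-\eta}x_m+\chi_m\xi_m$. Lemma \ref{lem.long} and Fatou's lemma give
\[
\liminf_{n\to\infty}f_n(x)\geq\theta^Me^{M\eta}\,
\E\left[\exp\left(-\theta e^\eta(e^{V_M}-1)\right)\one_{V_1<\cdots<V_M}\right].
\]
Substitute $g_m=e^\eta V_m$. The law of $e^\eta V_m$, multiplied by $e^\eta$, is
the unit point mass at $x_m$ plus the measure with density
$(1-e^{-\eta})\exp(-e^{-\eta}(g_m-x_m))$ on $(x_m,\infty)$. As $\eta\to\infty$,
this density tends to $1$, and $e^\eta(\exp(e^{-\eta}g_M)-1)$ tends to $g_M$.
Another application of Fatou's lemma proves \eqref{eq.liminf}.
\end{proof}

\subsection{The unweighted one-sided cycle shuffle}

Here all $\omega_\ell$ equal $\omega:=\frac2{n(n+1)}$. Thus $\Omega_p=\omega p$
and
\begin{equation}
\frac1{\gamma_p}=\frac n2\left(\frac1p+\frac1{n+1-p}\right).\label{eq.unw}
\end{equation}

\begin{theorem}\label{thm.unw}
For the unweighted one-sided cycle shuffle, if
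$2\tau/n-\log n-\log\log n\to c$, then $d(\tau)\to1-e^{-\theta}$.
\end{theorem}

The upper bound will come from Theorem \ref{thm.dom} and the following lemma.

\begin{lemma}\label{lem.poi}
For $\tau$ as in Theorem \ref{thm.unw}, the number $N_\tau$ converges in law to a
Poisson variable of mean $\theta$.
\end{lemma}

\begin{proof}
Note that $e^{-2\tau/n}\sim\theta/(n\log n)$ and $\tau/n^2\to0$. For $m\geq0$ and
$p<n$, set $\psi_m(p):=\frac{p-m}{n-p}$. A direct computation shows that
\begin{equation}
\omega(p-m)(n+1-p)\left(\psi_m(p)-\psi_m(p-1)\right)=\omega(n-m)\psi_m(p).
\label{eq.psi}
\end{equation}
For $m=0$, this gives $\E[\psi_0(b^a_\tau)]=(1-\omega n)^\tau\psi_0(a)$. Using
Lemma \ref{lem.q} \textbf{(a)} and $p\leq n\psi_0(p)$, we obtain
\begin{equation}
\E[N_\tau]=\sum_{a=1}^{n-1}\frac{\E[b^a_\tau]}a
\leq nH_{n-1}(1-\omega n)^\tau\to\theta.\label{eq.EN}
\end{equation}

For a card $a$, set $V_a:=\omega\sum_{s=0}^{\tau-1}\sigma_s^{-1}(a)$. Call $a$
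\emph{typical} if $|V_a-u_a|\leq(\log n)^{-1/4}$. Let $N'$ be the number of cards
$a\leq n-\log n$ that are typical and unpicked at time $\tau$. We shall show, for
each fixed $r\geq1$ and uniformly in $a_1<\cdots<a_r\leq n-\log n$, that
\begin{equation}
\Pr(a_1,\ldots,a_r\text{ are typical and unpicked})
=(1+o(1))\prod_{m=1}^r\frac\theta{(n-a_m)\log n}.\label{eq.joint}
\end{equation}
The numbers $\theta/((n-a)\log n)$ tend to $0$ uniformly, and their sum over
$a\leq n-\log n$ tends to $\theta$. So \eqref{eq.joint} shows that the $r$-th
factorial moment of $N'$ tends to $\theta^r$. Hence $N'$ has the claimed Poisson
limit. Since $N'\leq N_\tau$ and $\E[N']\to\theta$, the bound \eqref{eq.EN}
yields $\E[N_\tau-N']\to0$, and the lemma follows.

To prove \eqref{eq.joint}, mark the cards $a_1,\ldots,a_r$. Given $\sigma_s$, the
next step picks a marked card with probability
\[
\rho_s:=\omega\sum_{m=1}^r\left(n+1-\sigma_s^{-1}(a_m)\right)\leq\frac{2r}n.
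\]
Let $\Pr'$ and $\E'$ refer to the chain in which each step is conditioned not to
pick a marked card. The left side of \eqref{eq.joint} equals
\[
\E'\Big[\one_{a_1,\ldots,a_r\text{ typical}}
\prod_{s=0}^{\tau-1}(1-\rho_s)\Big].
\]
The product here is $\exp\left(\sum_m(V_{a_m}-2\tau/n)+O(\tau/n^2)\right)$. For a
typical card $a\leq n-\log n$, we have $e^{V_a}=(1+o(1))\,n/(n-a)$. So it remains
to check that each marked card $a=a_m$ is typical with $\Pr'$-probability
$1-o(1)$.

Let $p_s:=\sigma_s^{-1}(a)$. Under $\Pr'$, exactly $m-1$ marked cards lie above
$a$ at all times. Thus $p_s$ drops by one with conditional probability
$\omega(p_s-m)(n+1-p_s)/(1-\rho_s)$, and otherwise stays. Each drop lowers
$u_{p_s}$ by $1/(n+1-p_s)$. Therefore
\[
B:=u_a-u_{p_\tau}-\sum_{s=0}^{\tau-1}\frac{\omega(p_s-m)}{1-\rho_s}
=u_a-u_{p_\tau}-V_a+O(\tau/n^2)
\]
is the final value of a martingale that starts at $0$. At most one drop occurs
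from each position, so $\E'[B^2]\leq\sum_{k>n-a}k^{-2}\leq1/\log n$.

Furthermore, \eqref{eq.psi} gives
$\E'[\psi_m(p_\tau)]\leq n(1-\omega(n-m))^\tau=O(1/\log n)$. For $p\leq a$, we
have $u_p\leq\frac p{n-p}\leq\psi_m(p)+\frac m{\log n}$. Thus
$\E'[u_{p_\tau}]=O(1/\log n)$. Altogether, $\E'|V_a-u_a|=O((\log n)^{-1/2})$, and
Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.unw}.]
Theorem \ref{thm.dom} \textbf{(a)} and Lemma \ref{lem.poi} yield
$\limsup d(\tau)\leq1-e^{-\theta}$.

For the lower bound, fix $\delta\in(0,\frac12)$. Let $J$ be the set of integers
between $n^\delta$ and $n^{1-\delta}$. For $j\in J$, set
\[
i(j):=\left\lfloor\frac{e^{-2\delta}\theta n}{j\log n}\right\rfloor.
\]
Let $\mathcal{E}$ be the event that, for each $j\in J$, card $n+1-j$ is in a
position $>i(j)$.

In a uniform deck, reveal the positions of these cards in the order of
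increasing $j$. The sets of allowed positions are nested and growing. So
$\mathcal{E}$ has probability at most
\[
\prod_{j\in J}\left(1-\frac{i(j)}n\right)
\leq\exp\left(-e^{-2\delta}(1-2\delta)\theta+o(1)\right).
\]

Now consider $\sigma_\tau$. Cover $J$ by $O(\log n)$ intervals
$[j',j'']\subseteq J$ with $j''\leq e^\delta j'$. By Lemma \ref{lem.book}
\textbf{(a)} and \textbf{(b)}, the event $\mathcal{E}$ holds if
$b^{n-j''}_\tau\geq i(j')$ for each of these intervals. By \eqref{eq.unw}, we
have
\[
T(i(j'),j'')=\frac n2\left(\log\frac{n^2}{i(j')j''}+o(1)\right)
\geq\tau+\frac{\delta n}3
\]
for large $n$. The variance of $G(i(j'),j'')$ is
$O\left(n^2/i(j')+n^2/j''\right)=O(n^{2-\delta}\log n)$. By \eqref{eq.bG},
Chebyshev's inequality and a union bound, $\mathcal{E}$ fails with probability
$O(n^{-\delta}\log^2n)$. Hence
$\liminf d(\tau)\geq1-\exp(-e^{-2\delta}(1-2\delta)\theta)$. Let $\delta\to0$.
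\end{proof}

\section{Final remarks}

The eigenvalues of $X$ on the single Specht module $\mathcal{S}^{(n-1,1)}$,
listed in their natural order, thus determine whether and when cutoff occurs.
The same holds for the time reversal of $X$, which moves a random card up to a
prescribed position: inverting all permutations does not change $d(\tau)$.

By Remark \ref{rmk.sep}, the separation distance is the tail of $G(1,1)$. This
variable has variance at most $T(1,1)/\gamma$. So total variation cutoff at $T_*$
is always accompanied by separation cutoff at $T(1,1)\in[T_*,2T_*]$. Both ends of
this interval are reached asymptotically, by the top-to-random shuffle and by
the unweighted shuffle.

We have not determined the window or the profile for a general $P$. Theorem
\ref{thm.dom} \textbf{(a)} is asymptotically an equality for the unweighted
shuffle. For the random-to-below shuffle, we have only used it to discard the
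lower part of the deck, through its companion \textbf{(b)}. It would be
interesting to know which profiles can occur in this family.

\appendix

\section{Omitted proofs}

\subsection{Proof of Lemma \ref{lem.short}}

\begin{proof}[Proof of Lemma \ref{lem.short}.]
We compare generators in the usual way. For $s\geq0$, let
\[
(Q_sf)(y):=\E\left[f\left((e^{-s}y_m+\chi_m\xi_m)_{m\in[M]}\right)\right],
\]
where now the $\chi_m$ have mean $1-e^{-s}$. The Laplace transform of the $m$-th
coordinate is $z\mapsto\exp(-ze^{-s}y_m)\frac{1+ze^{-s}}{1+z}$. This shows that
$(Q_s)_{s\geq0}$ is a semigroup. Its generator is
\[
(\mathcal{L}f)(y)=\sum_{m=1}^M\left(-y_m\,\partial_mf(y)
+\int_0^\infty\left(f(y+v\mathbf{e}_m)-f(y)\right)e^{-v}\,dv\right),
\]
where $\mathbf{e}_m$ is the $m$-th unit vector.

Fix a smooth function $f$ on $[0,\infty)^M$ with compact support. The functions
$g=Q_sf$ for $0\leq s\leq\eta$ are supported in a common cube $[0,R]^M$, and
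their derivatives of each order are uniformly bounded. Hence
$Q_{1/n}g=g+\frac1n\mathcal{L}g+O(n^{-2})$ uniformly.

Suppose that the marked cards are in positions $p_1,\ldots,p_M$. Let
$y:=(u_{p_m})_{m\in[M]}$, and let $y'$ be the corresponding vector one step
later. We claim that
\begin{equation}
\E[g(y')]=g(y)+\tfrac1n(\mathcal{L}g)(y)+O(n^{-2})\label{eq.gen}
\end{equation}
uniformly in $y$ and $s$. No coordinate of $y$ drops by more than $1$ in a step.
So if some $y_m$ exceeds $R+1$, then $g(y')$, $g(y)$ and $(\mathcal{L}g)(y)$ all
vanish. Otherwise, $n+1-p_m\geq e^{-R-1}n$ for all $m$, and there are two kinds
of steps.

With probability $1/n$, the $m$-th marked card is picked. It moves to a uniform
position $k\in[p_m,n]$, and the other coordinates of $y$ change by $O(1/n)$. As
long as $u_k\leq R+1$, we have $u_k-u_{p_m}=\log\frac{n-p_m}{n-k}+O(1/n)$. So the
conditional mean of $g(y')$ is a Riemann sum equal to
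$\int_0^\infty g(y+v\mathbf{e}_m)e^{-v}\,dv+O(1/n)$.

In the remaining steps, an unmarked card is picked. Such a step lifts the $m$-th
marked card by one position with probability
$(n+1-p_m)\Omega_{p_m-1}+O(1/n)=(n+1-p_m)y_m/n+O(1/n)$. This lowers $y_m$ by
$1/(n+1-p_m)=O(1/n)$. By Taylor's formula, these steps contribute
$-\frac1n\sum_my_m\partial_mg(y)+O(n^{-2})$ to $\E[g(y')]-g(y)$. This proves
\eqref{eq.gen}.

Thus $\E[g(y')]=(Q_{1/n}g)(y)+O(n^{-2})$. Telescoping over $\tau_1$ steps shows
that the mean of $f$ at time $\tau_1$ is
$(Q_{\tau_1/n}f)(u_{a_1},\ldots,u_{a_M})+O(1/n)$, which tends to
$(Q_\eta f)(x)$. Since $f$ was arbitrary and the limit law is a probability
measure, convergence in law follows.
\end{proof}

\end{document}
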